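\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\df}{\stackrel{\rm def}{=}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\br}[1]{\left\langle #1\right\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}{Problem}

\title{The Range of the Permanent of $(\pm1)$-Matrices\\ Has Nearly Maximal Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the permanent takes at least $n!\,2^{-n}\exp(-O(\log^3n))$ distinct values on $n\times n$ matrices with $\pm1$ entries. This is optimal up to the quasi-polynomial factor; the best previous bound was exponential in $n$.
\end{abstract}

\section{Introduction}

The \textbf{permanent} of an $n\times n$ matrix $A=(a_{ij})$ is
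\[
\per(A)\df\sum_{\pi\in S_n}\prod_{i=1}^na_{i\pi(i)};
\]
see \cite{Minc} for background. When all entries are $\pm1$, it is an integer between $-n!$ and $n!$, and it is always divisible by $2^{n-\lfloor\log_2(n+1)\rfloor}$ \cite{KS,SS} (see also the earlier paper \cite{Wang}). Hence the \textbf{range} of the permanent on such matrices has cardinality $r_n=O(n\cdot n!/2^n)$.

The known lower bounds are much smaller. Kr\"auter \cite{Krauter} showed that $r_n\geq n+1$. Ingram and Razborov \cite{IR} improved this to $n^{\Omega(\log n/\log\log n)}$ and asked for an exponential bound. One was found by Hunter, Kwan and Sauermann \cite{HKS}, who proved that the permanent of a random $(\pm1)$-matrix equals any given number with probability at most $\exp(-cn)$, where $c>0$ is an absolute constant. The resulting estimate $r_n\geq\exp(cn)$ is the best we are aware of, and it holds for matrices over any two-element set of reals.

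For 0-1 matrices, Brualdi and Newman \cite{BN} showed that all of $0,1,\dots,2^{n-1}$ are attained, and this run was lengthened in \cite{GT,GD}. We know of no earlier superexponential bound in this case either.\footnote{The lower bound $n!$ quoted for 0-1 matrices in the arXiv version of \cite{IR} appears to be a misprint. A single zero entry already forces $\per(A)\leq n!-(n-1)!$, so there are fewer than $n!$ values when $n\geq4$.}

\medskip
Our main result (Theorem \ref{thm:square}) is that size and divisibility account for $r_n$ {\em up to a quasi-polynomial factor}. We also treat rectangular matrices and arbitrary pairs of entries.

The proof has three steps. First, we give a $(\pm1)$-matrix with one missing column such that filling this column with integers of polynomial size yields almost $n!/2^n$ different permanents. Second, we write an integer column as a weighted sum of $O(\log n)$ columns of signs. Simulating weights in this way is familiar from \cite{BN,Valiant}, but it requires rows that contain zeros. We obtain all these rows at the price of one subtraction of permanents, by chaining together copies of the parity gadget of Cai, F\"urer and Immerman \cite{CFI}. The use of such gadgets to filter unwanted terms out of a count appears in the work of Curticapean \cite{Curticapean}. Third, since a large difference set would only give the square root of the desired bound, we show that the range contains Hilbert cubes with independently prescribed generators. As in \cite{IR}, these come from the Laplace expansion along one free row. An averaging argument then recovers the full bound.

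\section{Notation and the main results}

Our notation mostly follows \cite{IR}. All logarithms are binary.
\begin{itemize}
\item $[n]\df\{1,\dots,n\}$, with $[0]=\emptyset$, and $(n)_k\df n(n-1)\cdots(n-k+1)$.
\item $\Omega_{k,n}$ is the set of $k\times n$ matrices with entries $\pm1$.
\item $a\ast B$ is the matrix $B$ with the row $a$ added on top, and $(L\,|\,\xi)$ is the matrix $L$ with the column $\xi$ added on the right.
\item For a $k\times n$ matrix $A$ with $k\leq n$, $\per(A)$ is the sum of $a_{1\pi(1)}\cdots a_{k\pi(k)}$ over all injections $\pi\colon[k]\to[n]$.
\item $r_{k,n}\df|\{\per(A):A\in\Omega_{k,n}\}|$, so that $r_n=r_{n,n}$.
\end{itemize}

We prove the following two-sided estimate.

\begin{theorem}\label{thm:main}
For all sufficiently large $n$ and all $1\leq k\leq n$,
\[
n^{-25\log^2n}\cdot\frac{(n)_k}{2^k}\ \leq\ r_{k,n}\ \leq\ 2(k+1)\cdot\frac{(n)_k}{2^k}+1.
\]
\end{theorem}

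Setting $k=n$ gives

\begin{theorem}\label{thm:square}
$r_n=\dfrac{n!}{2^n}\exp\left(O(\log^3n)\right)$. In particular, $r_n=n^{(1-o(1))n}$.
\end{theorem}

The lower bound in Theorem \ref{thm:main} says nothing when $k\leq\log^2n$. For fixed $k$, Ingram and Razborov \cite[Theorem 1]{IR} proved that $r_{k+1,n}=\Omega(n^{k-2})$. A separate short argument raises this exponent by three, to its optimal value.

\begin{theorem}\label{thm:fixed}
For every fixed $k\geq1$ we have $r_{k,n}=\Theta(n^k)$ as $n\to\infty$.
\end{theorem}

Finally, every two-element set of reals is a scalar multiple of a set $\{1,\theta\}$ with $-1\leq\theta<1$. The next theorem therefore strengthens the bound of \cite{HKS} on the range in all cases.

\begin{theorem}\label{thm:other}
Fix $\theta\in[-1,1)$. On $n\times n$ matrices with entries in $\{1,\theta\}$, the permanent takes at least $n!\,(1-\theta)^{-n}\exp(-O(\log^3n))$ values. In particular, it takes $n!\exp(-O(\log^3n))$ values on 0-1 matrices.
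\end{theorem}

\section{Preliminaries}

\subsection{Hilbert cubes}

\begin{definition}
A \textbf{Hilbert cube} with \textbf{generators} $z_1,\dots,z_h\in\mathbb R$ is a set of the form
\[
\Big\{z_0+\sum_{i\in S}z_i:S\subseteq[h]\Big\},\qquad z_0\in\mathbb R.
\]
The generators need not be distinct or non-zero.
\end{definition}

The next lemma is the averaging step of Szemer\'edi's cube lemma \cite{Szemeredi}, with an unpopular difference chosen in place of a popular one. Related Kakeya-type questions are studied in \cite{PZ}.

\begin{lemma}\label{lem:cube}
Let $X,Z\subseteq\mathbb R$ be finite and non-empty. Suppose that for all $z_1,\dots,z_h\in Z$, the set $X$ contains a Hilbert cube with generators $z_1,\dots,z_h$. Then $|X|\geq|Z|^{1-2^{-h}}$.
\end{lemma}

\begin{proof}
We use induction on $h$; for $h=0$ the bound reads $|X|\geq1$. Let $h\geq1$. Since $\sum_{z\in Z}|X\cap(X-z)|\leq|X|^2$, there is $z\in Z$ for which $X'\df X\cap(X-z)$ has at most $|X|^2/|Z|$ elements. A cube in $X$ with generators $z_1,\dots,z_{h-1},z$ gives a cube in $X'$ with generators $z_1,\dots,z_{h-1}$. So $X'$ satisfies the hypothesis for $h-1$, and
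$|X|^2\geq|Z|\cdot|X'|\geq|Z|^{2-2^{1-h}}$.
\end{proof}

\subsection{Permanents}

For $A\in\Omega_{k,n}$, let $\rho_\ell$ be the number of ways to choose $\ell$ negative entries of $A$ with no two in the same line (row or column). Writing every $-1$ as $1-2$ and expanding gives the classical formula
\begin{equation}\label{eq:rook}
\per(A)=\sum_{\ell=0}^k(-2)^\ell\rho_\ell\,(n-\ell)_{k-\ell}.
\end{equation}
Here $(n-\ell)_{k-\ell}$ is divisible by $(k-\ell)!$, and hence, by Legendre's formula, by $2^{k-\ell-j}$, where $j\leq\log(k+1)$ is the number of ones in the binary expansion of $k-\ell$. Thus $2^{k-\lfloor\log(k+1)\rfloor}$ divides $\per(A)$. As $|\per(A)|\leq(n)_k$, the upper bound in Theorem \ref{thm:main} follows.

We will also use \eqref{eq:rook} in the following standard way (cf.\ \cite[Theorem 4.4]{GHIM} for 0-1 matrices).

\begin{lemma}\label{lem:sparse}
There is a constant $N_0$ such that if $N\geq N_0$ and $A\in\Omega_{N,N}$ has at most two negative entries in each line, then $N!/60\leq\per(A)\leq N!$.
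\end{lemma}

\begin{proof}
The upper bound is trivial. Let $\nu\leq2N$ be the number of negative entries. By \eqref{eq:rook},
\[
\frac{\per(A)}{N!}=\sum_{\ell=0}^N(-2)^\ell\frac{\rho_\ell}{(N)_\ell}.
\]
Since $\rho_\ell\leq2^\ell\binom N\ell$, the $\ell$th term is at most $4^\ell/\ell!$ in absolute value. Among the $\nu^\ell$ sequences of $\ell$ negative entries, at most $3\binom\ell2\nu^{\ell-1}$ have two terms in a common line. So for fixed $\ell$, the $\ell$th term equals $(-2\nu/N)^\ell/\ell!+O(1/N)$. Therefore the sum is $\exp(-2\nu/N)+o(1)$ uniformly in $A$, and $\exp(-2\nu/N)\geq\exp(-4)>1/60$.
\end{proof}

Exact computations will be done in a commutative algebra. Assign to each row $i$ a variable $x_i$ subject to $x_i^2=0$, and identify a column $c$ with the linear form $\sum_ic_ix_i$. Let $\br P$ denote the coefficient in $P$ of the product of all the variables. For a matrix with columns $c_1,\dots,c_n$, the permanent equals $\br{(1+c_1)\cdots(1+c_n)}$. For a square matrix this is simply $\br{c_1\cdots c_n}$.

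Some of our rows will be grouped into disjoint \textbf{pairs}. For a pair $p=(p',p'')$, put
\[
d_p\df x_{p'}-x_{p''},\qquad e_p\df x_{p'}+x_{p''}.
\]
We regard $d_p,e_p$ as variables replacing $x_{p'},x_{p''}$. They obey two rules.
\begin{description}
\item[(R1)] A monomial $P$ of odd degree in $d_p$ has $\br P=0$. Indeed, swapping $x_{p'}$ and $x_{p''}$ preserves $\br\cdot$ and negates $P$.
\item[(R2)] We have $d_pe_p=d_p^3=0$ and $d_p^2=-2x_{p'}x_{p''}$. Hence $\br{d_p^2P}=-2\br{\bar P}$, where $\bar P$ is obtained from $P$ by setting $d_p=e_p=0$ and the last bracket refers to the rows outside $p$.
\end{description}
For distinct pairs $p,q,\dots$, let $s(p,q,\dots)$ be the sum of the variables $x_i$ over all rows outside these pairs. This form involves none of the variables $d$, and $s(p,q,\dots)\pm d_p\pm d_q\pm\cdots$ is a column with entries $\pm1$ for every choice of signs.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

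It remains to prove the lower bound. We work with positive integers $K,f,h,b$, which will be chosen in Section \ref{sec:asymptotics}. Put
\[
N\df2K+f,\qquad m\df h(b+1),
\]
and assume that
\begin{equation}\label{eq:conditions}
n=N+4m+3,\qquad f\geq\max(N_0,\ m+4h-3,\ n-k),\qquad 2^{b-1}\geq8N^2.
\end{equation}

We begin with a matrix $L\in\Omega_{N,N-1}$, which we call the \textbf{ladder}. Its rows are $K$ pairs $p_1,\dots,p_K$ and $f$ further rows, called \textbf{plain}. Write $d_t$ for $d_{p_t}$, and let $\sigma$ be the all-ones column of length $N$. The columns of $L$ are:
\begin{itemize}
\item for each $t\in[K-1]$, the two columns $s(p_t,p_{t+1})\pm(d_t+d_{t+1})$, which form the $t$th \textbf{rung};
\item the column $s(p_K)+d_K$;
\item $f$ copies of $\sigma$.
\end{itemize}
The plain rows consist of ones, and every line of $L$ has at most two negative entries. For $i\in[K]$, let $L_i$ be the submatrix formed by the pairs $p_1,\dots,p_{i-1}$ and the plain rows, and by the first $i-1$ rungs and the copies of $\sigma$. It is square of order $f+2(i-1)$, and Lemma \ref{lem:sparse} applies to it.

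\begin{lemma}\label{lem:ladder}
For $i\in[K]$, the number $a_i\df\per(L\,|\,d_i)$ equals $-2^{2(K-i)+1}\per(L_i)$.
\end{lemma}

\begin{proof}
The product of the two columns of the $t$th rung is $E_t-2d_td_{t+1}$, where
$E_t\df s(p_t,p_{t+1})^2-d_t^2-d_{t+1}^2$ is even in each of $d_1,\dots,d_K$. Thus
\[
a_i=\br{d_i\,\sigma^f\prod_{t=1}^{K-1}(E_t-2d_td_{t+1})\cdot(s(p_K)+d_K)}.
\]
Expand the last $K$ factors. For a given term, let $\eta_t=1$ if it takes the second summand from the $t$th of these factors, and let $\eta_t=0$ otherwise; also let $\eta_0=0$. By (R1), the term contributes only if $\eta_{t-1}+\eta_t$ is odd for $t=i$ and even for all other $t\in[K]$. This forces $\eta_t=0$ for $t<i$ and $\eta_t=1$ for $t\geq i$. By (R2),
\[
a_i=(-2)^{K-i}\br{d_i^2\cdots d_K^2\,\sigma^fE_1\cdots E_{i-1}}
=(-2)^{2(K-i)+1}\br{\bar\sigma^f\bar E_1\cdots\bar E_{i-1}},
\]
where the bar means that the variables of $p_i,\dots,p_K$ are set to zero. On the other hand, the product of the columns of $L_i$ is $\bar\sigma^f\prod_{t<i}(\bar E_t-2\bar d_t\bar d_{t+1})$, with $\bar d_i=0$. Applying (R1) to $d_1,d_2,\dots$ in turn, we see that only the term $\bar\sigma^f\bar E_1\cdots\bar E_{i-1}$ contributes to $\per(L_i)$.
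\end{proof}

Call a column $\xi\in\mathbb R^N$ \textbf{admissible} if
\begin{equation}\label{eq:admissible}
\xi=v_0+v_1+2v_2+4v_3+\cdots+2^{b-1}v_b
\end{equation}
for some columns $v_0,\dots,v_b\in\{\pm1\}^N$ that equal $1$ in the plain rows. Let
\[
Z\df\{\per(L\,|\,\xi):\xi\text{ is admissible}\}.
\]

\begin{claim}\label{clm:count}
$|Z|\geq\dfrac{(N-2)!}{8\cdot4^K\,f!}$.
\end{claim}

\begin{proof}
The sums $\pm1\pm1\pm2\pm\cdots\pm2^{b-1}$ cover all even integers in $[-2^b,2^b]$. Let $\xi^*$ equal $2^b$ in the plain rows and $0$ elsewhere. By \eqref{eq:conditions}, the column $\xi^*+2\sum_it_id_i$ is admissible whenever the $t_i$ are integers with $|t_i|\leq8N^2$. The corresponding element of $Z$ is $\per(L\,|\,\xi^*)+2\sum_it_ia_i$. So it suffices to count the sums $\sum_it_ia_i$.

Lemmas \ref{lem:sparse} and \ref{lem:ladder} show that all $a_i$ are non-zero, and that
\[
|a_1|=2^{2K-1}f!,\qquad|a_K|\geq\frac{(N-2)!}{30},\qquad
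\frac{|a_{i+1}|}{|a_i|}=\frac{\per(L_{i+1})}{4\per(L_i)}\leq15N^2.
\]
Given a real $y$ with $|y|\leq|a_K|$, choose $t_K,t_{K-1},\dots,t_1$ in this order, taking for $t_i$ an integer nearest to $(y-\sum_{j>i}t_ja_j)/a_i$. After $t_i$ is chosen, the remainder is at most $|a_i|/2$ in absolute value. Hence $|t_K|\leq1$, and $|t_i|\leq(15N^2+1)/2\leq8N^2$ for $i<K$. Consequently the intervals of length $|a_1|$ centered at our sums cover $[-|a_K|,|a_K|]$. The number of sums is therefore at least $2|a_K|/|a_1|$, which is at least the stated bound.
\end{proof}

We now have to pass from admissible columns back to $(\pm1)$-matrices. This is done by the following lemma, which we prove in Section \ref{sec:mainlemma}.

\begin{lemma}[main]\label{lem:main}
For any admissible columns $\xi_1,\dots,\xi_h$ there is a matrix $B\in\Omega_{n-1,n}$ with at least $f$ all-ones rows such that the set $\{\per(a\ast B):a\in\{\pm1\}^n\}$ contains a Hilbert cube with generators
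\[
2^{5m+5}\per(L\,|\,\xi_1),\ \dots,\ 2^{5m+5}\per(L\,|\,\xi_h).
\]
\end{lemma}

Let $X$ be the set of permanents of those matrices in $\Omega_{n,n}$ that have at least $n-k$ all-ones rows. Removing $n-k$ such rows divides the permanent by $(n-k)!$, so $|X|=r_{k,n}$. Since $f\geq n-k$, Lemma \ref{lem:main} says that the sets $X$ and $2^{5m+5}Z$ satisfy the hypothesis of Lemma \ref{lem:cube}. Together with Claim \ref{clm:count}, this gives
\begin{equation}\label{eq:bound}
r_{k,n}\geq\left(\frac{(N-2)!}{8\cdot4^K\,f!}\right)^{1-2^{-h}}.
\end{equation}

\subsection{Proof of the main lemma}\label{sec:mainlemma}

We need three polynomial identities, each describing four columns. For the columns
\begin{equation}\label{eq:chain}
s+\alpha+\beta+\gamma,\quad s+\alpha-\beta-\gamma,\quad s-\alpha+\beta-\gamma,\quad s-\alpha-\beta+\gamma,
\end{equation}
put $P\df s^2+\alpha^2-\beta^2-\gamma^2$. The first two multiply to $P+2(s\alpha-\beta\gamma)$ and the last two to $P-2(s\alpha-\beta\gamma)$. So the product of all four is
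\begin{equation}\label{eq:chainproduct}
\left(P^2-4s^2\alpha^2-4\beta^2\gamma^2\right)+8s\alpha\beta\gamma,
\end{equation}
and the expression in parentheses is even in each of $\alpha,\beta,\gamma$. The sign pattern in \eqref{eq:chain} is that of the Cai--F\"urer--Immerman gadget for a vertex of degree three. For the columns
\begin{equation}\label{eq:selector}
c_1=s+\alpha+\beta,\quad c_2=s-\alpha-\beta,\quad c_3=s+\alpha-\beta,\quad c_4=s-\alpha+\beta,
\end{equation}
we have $c_1+c_2=c_3+c_4=2s$, $c_1c_2=s^2-(\alpha+\beta)^2$ and $c_3c_4=s^2-(\alpha-\beta)^2$. Hence
\begin{align}
c_1c_2c_3c_4&=s^4-2s^2(\alpha^2+\beta^2)+(\alpha^2-\beta^2)^2,\label{eq:idle}\\
c_2c_3c_4+c_1c_3c_4-c_1c_2c_4-c_1c_2c_3&=8s\alpha\beta.\label{eq:active}
\end{align}

\medskip\noindent\textbf{The matrix $B$.}
For $j\in[h]$, fix columns $v_{j,0},\dots,v_{j,b}$ that represent $\xi_j$ as in \eqref{eq:admissible}. The rows of $B$ are the $N$ rows of $L$ together with $2m+1$ \textbf{new} pairs. These are $u_0,\dots,u_m$ and $w_{j,\ell}$ for $j\in[h]$, $0\leq\ell\leq b$. We also list the $m$ pairs $w_{j,\ell}$, in any order, as $w_1,\dots,w_m$. There are $N+4m+2=n-1$ rows in all, and from now on the forms $s(\cdots)$ refer to this set of rows. The columns of $B$ are as follows.
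\begin{enumerate}
\item For each $j\in[h]$, the $j$th \textbf{selector}: the four columns \eqref{eq:selector} with
\[
s=s(u_0,w_{j,0}),\qquad\alpha=d_{u_0},\qquad\beta=d_{w_{j,0}}.
\]
\item For each $t\in[m]$, the $t$th \textbf{link}: the four columns \eqref{eq:chain} with
\[
s=s(u_{t-1},u_t,w_t),\qquad\alpha=d_{u_{t-1}},\qquad\beta=d_{u_t},\qquad\gamma=d_{w_t}.
\]
\item The \textbf{end column} $s(u_m)+d_{u_m}$.
\item For each $j\in[h]$ and $0\leq t\leq b$, the \textbf{data column}
\[
v_{j,t}+\sum_{\ell=t}^bd_{w_{j,\ell}}+\sum_pe_p,
\]
where the last sum is over all new pairs $p$ other than $w_{j,t},\dots,w_{j,b}$.
\item The columns of $L$, extended by ones in the new rows, except that $m+4h-3$ of the $f$ copies of $\sigma$ are omitted.
\end{enumerate}
The number of columns is $4h+4m+1+m+(N-1)-(m+4h-3)=n$. All entries are $\pm1$, and the $f$ plain rows still consist of ones.

Let $\tau_i$ be the row that equals $(1,1,-1,-1)$ on the $i$th selector and $0$ elsewhere. Let $\tau_0$ be the row that equals $0$ on all selectors and $1$ elsewhere. For every $\varepsilon\in\{\pm1\}^h$, the row $a=\tau_0+\sum_{i=1}^h\varepsilon_i\tau_i$ has entries $\pm1$, and
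\[
\per(a\ast B)=\per(\tau_0\ast B)+\sum_{i=1}^h\varepsilon_i\per(\tau_i\ast B).
\]
These numbers form a Hilbert cube with generators $-2\per(\tau_i\ast B)$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
\per(\tau_i\ast B)=-2^{5m+4}\per(L\,|\,\xi_i)\qquad(i\in[h]).
\end{equation}
Fix $i$. By the Laplace expansion along the top row and \eqref{eq:active},
\begin{equation}\label{eq:start}
\per(\tau_i\ast B)=\br{8\,s(u_0,w_{i,0})\,d_{u_0}d_{w_{i,0}}\cdot\Pi},
\end{equation}
where $\Pi$ is the product of all columns of $B$ outside the $i$th selector.

\medskip\noindent\textbf{The links.}
Write the product of each link in the form \eqref{eq:chainproduct}, and expand the links and the end column in $\Pi$. For a given term, let $\eta_t=1$ if it takes $8s\alpha\beta\gamma$ from the $t$th link, and let $\eta_{m+1}=1$ if it takes $d_{u_m}$ from the end column; otherwise let these numbers be $0$. Put $\eta_0=1$ to account for the factor $d_{u_0}$ in \eqref{eq:start}. The other selectors are even in $d_{u_0}$ by \eqref{eq:idle}, and the columns of types 4 and 5 involve none of the $d_{u_t}$. So the degree in $d_{u_t}$ is congruent to $\eta_t+\eta_{t+1}$ modulo 2, for $0\leq t\leq m$. By (R1), only the term with $\eta_1=\cdots=\eta_{m+1}=1$ contributes.

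This term has the numerical factor $8^{m+1}$ and is a multiple of $D\cdot d_{w_{i,0}}$, where
\[
D\df\prod_{t=0}^md_{u_t}^2\cdot\prod_{t=1}^md_{w_t}.
\]
By (R2), $D$ annihilates $e_p$ for every new pair $p$, as well as every $d_{u_t}$ and every $d_{w_t}^2$. We may thus replace all of these by zero in the remaining factors. Each form $s(\cdots)$ from a link or a selector then becomes $\sigma$, and by \eqref{eq:idle} each of the other $h-1$ selectors becomes $\sigma^4$. In total we obtain
\[
1+m+4(h-1)=m+4h-3
\]
copies of $\sigma$, exactly as many as were omitted from $L$. Writing $\Lambda$ for the product of all columns of $L$, we arrive at
\begin{equation}\label{eq:middle}
\per(\tau_i\ast B)=8^{m+1}\br{D\,d_{w_{i,0}}\,\Lambda\prod_{j=1}^h\prod_{t=0}^b\Big(v_{j,t}+\sum_{\ell=t}^bd_{w_{j,\ell}}\Big)}.
\end{equation}

\medskip\noindent\textbf{The data columns.}
By (R1) and (R2), a term of \eqref{eq:middle} contributes only if it has degree exactly two in every $d_{w_{j,\ell}}$. So the double product must supply $d_{w_{i,0}}$ zero times and every other $d_{w_{j,\ell}}$ exactly once. Note that $d_{w_{j,\ell}}$ is available precisely from the factors $(j,0),\dots,(j,\ell)$.

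For $j\neq i$ there is only one way to do this: by induction on $\ell$, the factor $(j,\ell)$ must supply $d_{w_{j,\ell}}$. For $j=i$, one factor $(i,t)$ supplies $v_{i,t}$, and the other $b$ factors supply $d_{w_{i,1}},\dots,d_{w_{i,b}}$. Fix $t$, and assign factors to $\ell=1,\dots,b$ in this order. At step $\ell$, exactly $\ell-1$ of the factors $(i,0),\dots,(i,\ell)$ have been assigned. This leaves two choices if $\ell<t$, and one choice if $\ell\geq t$, since $(i,t)$ is reserved. The number of assignments is thus $1$ for $t=0$ and $2^{t-1}$ for $t\geq1$. These are the coefficients in \eqref{eq:admissible}, so
\[
\per(\tau_i\ast B)=8^{m+1}\br{\Lambda\,\xi_i\prod_{p\text{ new}}d_p^2}
=8^{m+1}(-2)^{2m+1}\per(L\,|\,\xi_i)
\]
by (R2). This proves \eqref{eq:goal} and Lemma \ref{lem:main}. \qed

\section{Asymptotics}\label{sec:asymptotics}

Let $n$ be large, and set
\[
h\df\lceil2\log n\rceil,\qquad b\df h+4,
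\]
so that $m=h(h+5)=(4+o(1))\log^2n$ and $6m+7\leq25\log^2n$. If $k\leq6m+5$, then the lower bound in Theorem \ref{thm:main} is at most $1$ and there is nothing to prove. Assume that $k\geq6m+6$.

Let $N\df n-4m-3$, let $f$ be whichever of $n-k+2m$ and $n-k+2m+1$ has the same parity as $N$, and let $K\df(N-f)/2$. Then $2\leq k-6m-4\leq2K\leq k$. The conditions \eqref{eq:conditions} hold, because $f\geq2m\geq\max(N_0,m+4h-3)$ and $2^{b-1}=8\cdot2^h\geq8n^2$. Furthermore,
\[
(N-2)!\geq\frac{n!}{n^{4m+5}},\qquad f!\leq(n-k)!\,n^{2m+1},\qquad4^K\leq2^k.
\]
Hence \eqref{eq:bound} gives $r_{k,n}\geq Q^{1-2^{-h}}$ with
\[
Q\df\frac{(n)_k}{2^k}\cdot\frac1{8n^{6m+6}}.
\]
Since $Q\leq n^n\leq2^{n^2}\leq2^{2^h}$, we have $Q^{2^{-h}}\leq2$. Therefore
\[
r_{k,n}\geq\frac Q2\geq\frac{(n)_k}{2^k}\cdot n^{-6m-7},
\]
which completes the proof of Theorems \ref{thm:main} and \ref{thm:square}.

\section{Proofs of Theorems \ref{thm:fixed} and \ref{thm:other}}

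\subsection{A fixed number of rows}

The upper bound in Theorem \ref{thm:fixed} is trivial. For the lower bound we keep the plan of \cite{IR}, which is to vary one row and find a proper generalized arithmetic progression, but we use a different matrix. Implied constants may depend on $k$, and $n$ is large.

Let $q\df k-1$ and $M\df\lfloor n/2^k\rfloor$. For $T\subseteq[q]$, let $c_T\in\{\pm1\}^q$ be the column that is negative exactly in the rows of $T$. Let $B\in\Omega_{q,n}$ consist of $M$ copies of every $c_T$, followed by $y\df n-2^qM$ all-ones columns. Each row of $B$ sums to $y$, and $n/2\leq y\leq n$.

Let $F$ be the product of $1+c$ over all columns $c$ of $B$. The coefficient in $F$ of a square-free monomial of degree $j$ is the permanent of $j$ rows of $B$. It equals $y^j+O(n^{j-1})$, because all but $O(n^{j-1})$ maps $[j]\to[n]$ are injective. Deleting one copy of $c_T$ from $B$ leaves a matrix with permanent $\br{F(1+c_T)^{-1}}$. For $0\leq j\leq q$, define
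\[
G_j\df\sum_{T\subseteq[j]}(-1)^{|T|}(1+c_T)^{-1},\qquad g_j\df\br{FG_j}.
\]
Setting $x_i=0$ for any $i\in[j]$ makes the summands of $G_j$ cancel in pairs, so every monomial of $G_j$ is divisible by $x_1\cdots x_j$. The coefficient of $x_1\cdots x_j$ in $(1+c_T)^{-1}=\sum_\ell(-c_T)^\ell$ is $(-1)^{j+|T|}j!$ for $T\subseteq[j]$, so its coefficient in $G_j$ is $(-2)^jj!$. As $G_j$ does not depend on $n$,
\begin{equation}\label{eq:levels}
g_j=(-2)^jj!\,y^{q-j}+O(n^{q-j-1}),\qquad\text{and so}\qquad|g_j|=\Theta(n^{q-j}).
\end{equation}

Let $\delta>0$ be a small constant depending on $k$, and let $t_0,\dots,t_q$ be integers in $[0,\delta n]$. Take a row $a\in\{\pm1\}^n$ that has exactly
\[
\lfloor M/2\rfloor+(-1)^{|T|}\sum_{j:\,T\subseteq[j]}t_j
\]
negative entries above the $M$ copies of $c_T$, for every $T$, and has ones above the last $y$ columns. For small $\delta$ these numbers lie in $[0,M]$. By the Laplace expansion,
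\[
\per(a\ast B)=C-2\sum_{j=0}^qt_jg_j,
\]
where $C$ does not depend on the $t_j$. By \eqref{eq:levels}, if $\delta$ is small enough then $|g_j|>\delta n\sum_{\ell>j}|g_\ell|$ for all $j$. Different tuples $(t_0,\dots,t_q)$ then give different permanents, and $r_{k,n}\geq(\delta n)^k$. \qed

\subsection{Other pairs of entries}

To prove Theorem \ref{thm:other}, put $\lambda\df1-\theta\in(0,2]$ and $\mu\df1-\lambda/2$, so that the two allowed entries are $\mu\pm\lambda/2$. We repeat the construction of Section \ref{sec:proof} with $k=n$ and the following changes.

Redefine $d_p$ as $\frac\lambda2(x_{p'}-x_{p''})$. Rule (R1) is unchanged, and in (R2) the constant $-2$ becomes $-\lambda^2/2$. In every column of $L$ or $B$ whose definition has a summand $\pm d_p$, add $\mu e_p$. The entries of that column in the pair $p$ are then $1$ and $\theta$. For the rungs, links, selectors and the two single columns, this amounts to adding $\mu(e_p+e_q+\cdots)$ to $s(p,q,\dots)$, so the identities \eqref{eq:chainproduct}, \eqref{eq:idle} and \eqref{eq:active} still apply. The added terms involve no variable $d$, so the parity arguments are unaffected. In the proof of the main lemma, those that belong to new pairs are annihilated by $D$. Finally, the columns $v_t$ in \eqref{eq:admissible} now have entries in $\{1,\theta\}$. The individual steps become:
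\begin{itemize}
\item Formula \eqref{eq:rook} holds with $(-\lambda)^\ell$ in place of $(-2)^\ell$, where $\rho_\ell$ now refers to the entries $\theta$. Lemma \ref{lem:sparse} remains true with the same proof, since $|\theta|\leq1$ and $\exp(-\lambda\nu/N)\geq\exp(-4)$.
\item Lemma \ref{lem:ladder} gives $a_i=-\frac12\lambda^{2(K-i+1)}\per(L_i)$, whence $|a_{i+1}|/|a_i|\leq60N^2/\lambda^2$.
\item In Claim \ref{clm:count}, let $\xi^*$ equal $2^b\mu$ in the paired rows. The digits now satisfy $|t_i|\leq32N^2/\lambda^2$, so we take $b\df h+4+\lceil2\log(2/\lambda)\rceil$. The conclusion is
\[
|Z|\geq\frac{2|a_K|}{|a_1|}\geq\frac{\lambda^{2-2K}(N-2)!}{30\,f!}.
\]
\item In Lemma \ref{lem:main}, the top row equals $\mu(1,1,1,1)+\frac\lambda2\varepsilon_i(1,1,-1,-1)$ on the $i$th selector and $1$ outside the selectors. The factor $2^{5m+5}$ in the generators becomes $\lambda\cdot8^{m+1}(\lambda^2/2)^{2m+1}$, which is non-zero.
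\end{itemize}
Choose $h,N,f,K$ as in Section \ref{sec:asymptotics}. Then $m$, $f$ and $n-2K$ are all $O(\log^2n)$, so $|Z|\geq Q$ for some $Q=n!\,\lambda^{-n}\exp(-O(\log^3n))$. For large $n$ we again have $Q\leq2^{2^h}$, and Lemma \ref{lem:cube} yields at least $Q/2$ values. \qed

\section{Open Questions}

Our upper and lower bounds on $r_n$ differ by a factor $\exp(O(\log^3n))$. The loss comes from the $O(\log^2n)$ auxiliary rows, each of which costs a factor of at most $n$.

\begin{problem}
Is $r_n\geq n!\,2^{-n}n^{-O(1)}$?
\end{problem}

Lemma \ref{lem:main} controls the generators of a cube but not its position. For this reason it does not tell us which integers are permanents, and it leaves open Kr\"auter's conjecture on the least positive value (see \cite{Wanless,IR}).

\begin{problem}
Does the range of the permanent on $\Omega_{n,n}$ contain an arithmetic progression of length $n^{(1-o(1))n}$ for every large $n$?
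\end{problem}

The matrices used here are far from typical, so our argument does not improve the probability estimate of \cite{HKS}. The following conjecture from \cite{Vu} remains untouched.

\begin{problem}[Vu]
Prove that a uniformly random matrix in $\Omega_{n,n}$ has permanent zero with probability $\exp(-\omega(n))$.
\end{problem}

\end{document}
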